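\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathscr H}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1:}}

\begin{document}

\title{A Short Proof of Well-Posedness for an Inextensible Cantilever}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The well-posedness theorem of Deliyianni and Webster for an inextensible cantilever, with nonlinear stiffness, nonlinear inertia and Kelvin-Voigt damping, is given a short and self-contained proof. Both nonlinearities are expressed through one bilinear map, which is bounded on $H^2\times L^2$. A single linearized estimate then provides the higher energy bound, uniqueness and continuous dependence. The argument needs less regular data than the original one, and it applies with or without inertia and with or without damping. With damping, solutions are global for data of any size, and unforced solutions decay exponentially in $H^4\times H^4$.
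\\[.15cm]
{\bf Key terms}: inextensible beam, nonlinear inertia, strong solutions, exponential decay
\\[.15cm]
{\bf MSC 2020}: 74K10, 74H20, 35L77, 35B40
\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}
A beam with one free end can bend a long way while hardly stretching. This happens when a cantilever flutters in an axial flow, a configuration used for energy harvesting. Dowell and McHugh \cite{DM} modeled such motions by imposing inextensibility as a constraint. Their equation is quasilinear, nonlocal, and implicit in the acceleration.

Deliyianni and Webster \cite{DW} proved that the damped equation is locally well-posed, by a long sequence of higher order estimates. Our purpose is to show that most of these estimates are unnecessary when the constraint is kept in bilinear form.

\subsection{The Model and Earlier Work}
Let $w$ and $u$ be the transverse and axial displacements of a beam occupying $[0,L]$. The equations are
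\begin{equation}\label{pde}
\begin{cases}
\displaystyle w_{tt}+k\,\partial_x^4w_t+D\,N(w)+\iota\,\partial_x\Big[w_x\int_x^Lu_{tt}\,d\xi\Big]=p,
\qquad u=-\frac12\int_0^xw_x^2\,d\xi,\\[.25cm]
w=w_x=0\ \text{ at }x=0,\qquad w_{xx}=w_{xxx}=0\ \text{ at }x=L,\\[.1cm]
w=w_0,\quad w_t=w_1\ \text{ at }t=0,
\end{cases}
\end{equation}
with stiffness operator
\begin{equation}\label{N}
N(w)=\partial_x^2\big[(1+w_x^2)w_{xx}\big]-\partial_x\big[w_xw_{xx}^2\big]
=(1+w_x^2)\partial_x^4w+4w_xw_{xx}w_{xxx}+w_{xx}^3 .
\end{equation}
Here $D>0$, $p$ is a given load, $k\ge0$ is the damping coefficient ($k_2$ in \cite{DW}), and $\iota\in\{0,1\}$ switches the nonlinear inertia off or on. Write $A=\partial_x^4$, with the boundary conditions above.

The results of \cite{DW} were announced in \cite{DGHW}. In the numbering of the arXiv version, they are as follows.
\begin{itemize}
\item Theorem 5.1, the main result, treats the full model $\iota=1$, $k>0$. For data in $\cD(A^2)\times\cD(A^2)$ and $p$ of class $H^3$ in time, it gives a unique local strong solution, the energy identity, and Lipschitz dependence on the data in the energy norm.
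\item Theorem 4.1 gives these conclusions for $\iota=k=0$, data in $\cD(A)\times\cD(A^{1/2})$, and $p$ of class $H^2$ in time.
\item Theorem 6.1 asserts global existence and exponential decay for $\iota=1$, $k>0$, $p=0$ and small data.
\end{itemize}
We know of no other proof for the full model. The later flow-structure analysis \cite{DLW} omits nonlinear inertia and relies on the estimates of \cite{DW}. For a related problem without endpoints, the closed inextensible elastica, local solutions were constructed by Burchard and Thomas \cite{BT}.

\subsection{The Analysis in This Paper}
Section \ref{setup} fixes the setting and proves two short lemmas.

Section \ref{wp} proves {\em well-posedness for all $\iota\in\{0,1\}$ and $k\ge0$}. This result, Theorem \ref{main}, contains Theorems 5.1 and 4.1 of \cite{DW} in full. It also covers the undamped model with inertia, which was left open there, and it is global in time when $k>0$.

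Section \ref{decay} proves {\em exponential decay for data of any size}, in the norm of $\cD(A)\times\cD(A)$. Theorem 6.1 of \cite{DW} is stated with the norm of $\cD(A^2)\times\cD(A^2)$. We do not recover that norm, and Proposition \ref{counter} shows that no such bound can hold. Section \ref{open} lists some remaining questions.

\subsection{Simplifications and Their Sources}
The proof of \cite[Theorem 5.1]{DW} uses four energy levels, a bound on $w_{ttt}(0)$ involving eight derivatives of the data, and a separate computation for differences of solutions. Three observations shorten it.
\begin{itemize}
\item {\bf Inertia loses no derivatives.} After one integration by parts, $\int_0^xw_xw_{xtt}$ is controlled by the $L^2$ norm of $w_{tt}$. This removes the second time differentiation, the bound on $w_{ttt}(0)$, and the need for damping.
\item {\bf Stiffness and inertia form one term.} Together they are the linear expression $\iota u_{tt}+D\partial_x^4u$, tested against the variation of $u$. One identity therefore serves for both the time derivative of a solution and the difference of two solutions, and limit passage is immediate.
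\item {\bf The higher energy grows at the rate $\|w_{xxt}\|$.} With damping, the basic energy identity controls this rate. The linear Gr\"onwall lemma then replaces the barrier method and its smallness assumption.
\end{itemize}
From \cite{DW} we take the modal Galerkin scheme, the multipliers $w_t$, $w_{tt}$, $\partial_x^4w$ and $w$, the good sign of the inertial term, and the idea of treating two solutions symmetrically. Testing a linear equation against vectors tangent to a constraint is d'Alembert's principle. It is also the usual viewpoint for wave maps \cite{SS} and biharmonic wave maps \cite{HLSS}, which suggested the formulation below. No result from these works is used in the proofs.

\section{Functional Setup and Key Estimates}\label{setup}

\subsection{Spaces and Conventions}
Let $H=L^2(0,L)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and set
\[
V=\{f\in H^2(0,L):f(0)=f_x(0)=0\},\qquad
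W=\cD(A)=\{f\in H^4\cap V:f_{xx}(L)=f_{xxx}(L)=0\}.
\]
We use $(f,g)_2=(f_{xx},g_{xx})$ and $\|f\|_2=\|f_{xx}\|$ on $V$, and $\|f\|_4=\|Af\|$ on $W$. By Poincar\'e's inequality these norms are equivalent to the $H^2$ and $H^4$ norms. The embeddings $W\subset V\subset H$ are compact, and
\[
(Af,g)=(f,g)_2,\qquad \|g_x\|_{L^\infty}\le\sqrt L\,\|g\|_2,\qquad
\|f_{xxx}\|_{L^\infty}\le\sqrt L\,\|f\|_4\qquad(f\in W,\ g\in V).
\]
The operator $A$ is positive and self-adjoint, so $H$ has an orthonormal basis of modes $s_j$ with $As_j=\lambda_js_j$, $\lambda_j>0$. The projections $P_n$ onto $S_n=\operatorname{span}\{s_1,\dots,s_n\}$ are orthogonal, and converge strongly to the identity, in each of $H$, $V$ and $W$.

The energy space is $\sH=V\times H$. The space of data is $\sH_s=W\times V$ if $k=0$, and $\sH_s=W\times W$ if $k>0$. Trajectories will lie in
\[
\cX_T=L^2(0,T;W)\cap H^1(0,T;V)\cap H^2(0,T;H).
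\]
Note that $(w,w_t)\in C([0,T];\sH)$ for $w\in\cX_T$. Terms with a factor $k$ are omitted when $k=0$. Positive constants $c,C$ may always depend on $D,L,k$, and $a\simeq b$ means $ca\le b\le Ca$.

\subsection{The Constraint as a Bilinear Map}
For $f,g\in V$ define the symmetric bilinear map
\[
B(f,g)(x)=-\int_0^xf_xg_x\,d\xi .
\]

\begin{lemma}\label{bilinear}
The map $B$ sends $V\times V$ into $V$ and $W\times W$ into $W$, and it extends continuously to a map $V\times H\to H$. On these spaces,
\begin{equation}\label{B}
\begin{gathered}
\|B(f,g)\|\le C\|f\|_2\|g\|,\qquad \|B(f,g)\|_2\le C\|f\|_2\|g\|_2,\\
\|B(f,g)\|_4\le C\big(\|f\|_2\|g\|_4+\|f\|_4\|g\|_2\big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $B(f,g)=-f_xg+\int_0^xf_{xx}g\,d\xi$, hence the first bound and the extension. For the other two, write
\[
-\partial_x^2B=f_{xx}g_x+f_xg_{xx},\qquad
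-\partial_x^4B=f_{xxxx}g_x+3f_{xxx}g_{xx}+3f_{xx}g_{xxx}+f_xg_{xxxx},
\]
and estimate the derivatives of odd order in $L^\infty$. Both $B$ and $\partial_xB=-f_xg_x$ vanish at $0$. Each term of $\partial_x^2B$ and $\partial_x^3B$ contains a second or third derivative of $f$ or $g$, so it vanishes at $L$ if $f,g\in W$.
\end{proof}

By the product rule for bounded bilinear maps, $B$ sends $\cX_T\times\cX_T$ into $\cX_T$. Thus for $w\in\cX_T$,
\begin{equation}\label{u}
u=\tfrac12B(w,w)\in\cX_T,\qquad u_t=B(w,w_t),\qquad u_{tt}=B(w,w_{tt})+B(w_t,w_t).
\end{equation}
If $\|w\|_2+\|w_t\|\le\rho$, then \eqref{B} gives
\begin{equation}\label{ubound}
\|u_{tt}\|\le C\rho\big(\|w_{tt}\|+\|w_t\|_2\big),\qquad \|u\|_4\le C\rho\|w\|_4 .
\end{equation}

\subsection{Solutions and Energy}
The following agrees with Definitions 3 and 4 of \cite{DW} in the cases considered there.

\begin{definition}\label{strong}
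A strong solution of \eqref{pde} on $[0,T]$ is a function $w\in\cX_T$, with $kw_t\in L^2(0,T;W)$ and $kw_{tt}\in L^2(0,T;V)$, which takes the initial data and satisfies, for a.e.\ $t$ and all $\phi\in V$,
\begin{equation}\label{weak}
(w_{tt},\phi)+(Dw+kw_t,\phi)_2+D\big(w_xw_{xx},(w_x\phi_x)_x\big)
-\iota\Big(\int_x^Lu_{tt}\,d\xi,\ w_x\phi_x\Big)=(p,\phi).
\end{equation}
\end{definition}

For such $w$, integration by parts produces no boundary terms, so \eqref{weak} says that the PDE in \eqref{pde} holds almost everywhere.

Since $u_{xx}=-w_xw_{xx}$, the third term of \eqref{weak} is $D(u,B(w,\phi))_2=D(Au,B(w,\phi))$. By Fubini's theorem the fourth term, with its sign, is $\iota(u_{tt},B(w,\phi))$. Hence \eqref{weak} is the same as
\begin{equation}\label{eq}
\boxed{\ (w_{tt}+DAw+kAw_t,\phi)+\big(\mu,B(w,\phi)\big)=(p,\phi),\qquad \mu=\iota u_{tt}+DAu.\ }
\end{equation}
Taking $\phi=w_t$, so that $B(w,\phi)=u_t$, we obtain the energy identity
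\begin{equation}\label{E}
E'+k\|w_t\|_2^2=(p,w_t),\qquad
E=\tfrac12\big(\|w_t\|^2+\iota\|u_t\|^2+D\|w\|_2^2+D\|u\|_2^2\big).
\end{equation}

\subsection{The Linearized Estimate}
Differentiating \eqref{eq} in time and subtracting two copies of \eqref{eq} both lead to the equation in the next lemma.

\begin{lemma}\label{linear}
Let $m,z\in\cX_T$ and $\nu,f\in L^2(0,T;H)$, and put $y=B(m,z)$. Suppose that for a.e.\ $t$ the identity
\begin{equation}\label{lin}
(z_{tt},\phi)+(Dz+kz_t,\phi)_2+\big(\iota y_{tt}+DAy,B(m,\phi)\big)+\big(\nu,B(z,\phi)\big)=(f,\phi)
\end{equation}
holds with $\phi=z_t(t)$. Then
\[
F=\tfrac12\big(\|z_t\|^2+\iota\|B(m,z_t)\|^2+D\|z\|_2^2+D\|y\|_2^2\big)
\]
is absolutely continuous and, with constants depending only on $D$ and $L$,
\begin{gather}
c\,\|(z,z_t)\|_{\sH}^2\le F\le C\big(1+\|m\|_2^2\big)\|(z,z_t)\|_{\sH}^2,\label{equiv}\\
F'+k\|z_t\|_2^2\le C\|m_t\|_2\,F+C\big(\|m_{tt}\|+\|\nu\|\big)\|z\|_2\,F^{1/2}+(f,z_t).\label{linest}
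\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{equiv} follow from \eqref{B}. Let $\eta=B(m,z_t)\in L^2(0,T;V)\cap H^1(0,T;H)$. Then $y_t=\eta+B(z,m_t)$, and so
\begin{align*}
(y_{tt},\eta)&=\tfrac12\tfrac{d}{dt}\|\eta\|^2+\big(B(m_t,z_t)+B(z,m_{tt}),\eta\big),\\
(Ay,\eta)&=\tfrac12\tfrac{d}{dt}\|y\|_2^2-\big(y,B(z,m_t)\big)_2 .
\end{align*}
Substitution in \eqref{lin} gives
\[
F'+k\|z_t\|_2^2=(f,z_t)+\Big[D\big(y,B(z,m_t)\big)_2-\iota\big(B(m_t,z_t),\eta\big)\Big]
-\Big[\iota\big(B(z,m_{tt}),\eta\big)+\big(\nu,B(z,z_t)\big)\Big].
\]
Each of $\|z_t\|$, $\iota\|\eta\|$, $\|z\|_2$ and $\|y\|_2$ is at most $CF^{1/2}$. By \eqref{B}, the first bracket is therefore bounded in absolute value by $C\|m_t\|_2F$, and the second by $C(\|m_{tt}\|+\|\nu\|)\|z\|_2F^{1/2}$.
\end{proof}

\section{Well-Posedness in All Cases: $\iota\in\{0,1\}$, $k\ge0$}\label{wp}

\subsection{Statement of the Theorem}

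\begin{theorem}\label{main}
Let $\iota\in\{0,1\}$, $k\ge0$ and $R>0$, and let $p\in H^1(0,T;H)$ for every finite $T$. There is $T^*=T^*(R,\|p\|_{H^1(0,1;H)})>0$, with $T^*=\infty$ if $k>0$, such that the following hold for $0<T<T^*$.
\begin{enumerate}
\item[(i)] If $\|(w_0,w_1)\|_{\sH_s}\le R$, then \eqref{pde} has exactly one strong solution on $[0,T]$. It satisfies
\begin{equation}\label{bound}
\sup_{t\in[0,T]}\|(w(t),w_t(t))\|_{\sH_s}+\|w_{tt}\|_{L^\infty(0,T;H)}+k\|w_{tt}\|_{L^2(0,T;V)}\le C(R,T,p).
\end{equation}
In particular, all four boundary conditions hold at every time.
\item[(ii)] For all $t\in[0,T]$,
\[
E(t)+k\int_0^t\|w_{xxt}\|^2d\tau=E(0)+\int_0^t(p,w_t)\,d\tau .
\]
\item[(iii)] The difference $z=w^1-w^2$ of two such solutions satisfies
\[
\sup_{t\in[0,T]}\|(z(t),z_t(t))\|_{\sH}\le C(R,T,p)\,\|(z(0),z_t(0))\|_{\sH}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\cD(A^2)$ embeds continuously in $W$, the case $\iota=1$, $k>0$ contains \cite[Theorem 5.1]{DW}. The case $\iota=k=0$ contains \cite[Theorem 4.1]{DW}.
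\end{remark}

\subsection{Proof Outline}
On Galerkin approximants we use the energy identity, Lemma \ref{linear} with $z=w_t$, and one multiplier that controls $\|w\|_4$. These give \eqref{bound}, which is enough to pass to the limit. Lemma \ref{linear} with $z=w^1-w^2$ then gives uniqueness and (iii). Assertion (ii) is the integral of \eqref{E}, and is already proved.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Existence}
Let $T$ be any finite time if $k>0$. If $k=0$, take $T=1$ until Step 5.

\step{Step 1 - Approximants} We seek $w^n=\sum_{j\le n}q_j(t)s_j$ satisfying \eqref{eq} for all $\phi\in S_n$, with $u^n=\frac12B(w^n,w^n)$ and initial data $(P_nw_0,P_nw_1)$. The index $n$ is dropped until Step 6, and no constant will depend on it. By \eqref{u}, the matrix multiplying $q''$ has entries
\[
\delta_{ij}+\iota\big(B(w,s_i),B(w,s_j)\big).
\]
This is the identity plus a nonnegative matrix, so its inverse exists and is smooth in $q$. The other terms are polynomials in $(q,q')$ and the $H^1$ functions $(p,s_j)$. The system thus has a local $C^2$ solution, and $q''$ is of class $H^1$.

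\step{Step 2 - Basic Energy} As $w_t\in S_n$, the identity \eqref{E} holds. It gives $E'\le\|p\|\sqrt{2E}$, so $\sqrt{2E(t)}\le\sqrt{2E(0)}+\int_0^t\|p\|\,d\tau$. Also $E(0)\le C(R)$ by \eqref{B}. Hence the approximant exists on all of $[0,T]$, and
\begin{equation}\label{rho}
\|w\|_2+\|w_t\|\le\rho,\qquad k\int_0^T\|w_t\|_2^2\,dt\le\rho^2,
\end{equation}
for some $\rho=\rho(R,\|p\|_{L^1(0,T;H)})$. In Steps 3 and 4, the constants $c,C,\Lambda$ depend on $R,T,p$ only through $\rho$.

\step{Step 3 - Time Regularity} Differentiate \eqref{eq} in time, with $\phi\in S_n$ fixed. The result is \eqref{lin} with
\[
m=w,\qquad z=w_t,\qquad y=u_t,\qquad \nu=\mu,\qquad f=p_t,
\]
and $z_t=w_{tt}\in S_n$ is an admissible test function. Let $F$ be the functional of Lemma \ref{linear} for this choice. By \eqref{equiv} and \eqref{ubound},
\begin{equation}\label{Fsize}
F\simeq\|w_{tt}\|^2+\|w_t\|_2^2,\qquad \|u_{tt}\|\le CF^{1/2},\qquad \|\mu\|\le C\big(F^{1/2}+\|w\|_4\big).
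\end{equation}
Since $\|m_t\|_2=\|z\|_2=\|w_t\|_2$, the estimate \eqref{linest} yields
\begin{equation}\label{F}
F'+k\|w_{tt}\|_2^2\le C\|w_t\|_2\big(F+\|w\|_4^2\big)+\|p_t\|\sqrt{2F}.
\end{equation}

To bound $F(0)$, take $\phi=w_{tt}$ in \eqref{eq}:
\[
\|w_{tt}\|^2+\iota\|B(w,w_{tt})\|^2=(p-DAw-kAw_t,w_{tt})-\big(\iota B(w_t,w_t)+DAu,\ B(w,w_{tt})\big).
\]
By \eqref{B}, it follows that $\|w_{tt}\|\le\|p\|+k\|w_t\|_4+C(\|w\|_4+\|w_t\|_2)$. At $t=0$, this bounds $F(0)$ in terms of $R$ and $\|p(0)\|$.

\step{Step 4 - Spatial Regularity} By \eqref{N}, $N(w)=(1+w_x^2)Aw+r$ with $r=4w_xw_{xx}w_{xxx}+w_{xx}^3$. Since $w_{xx}(L)=0$, we have $\|w_{xx}\|_{L^\infty}^2\le2\|w_{xx}\|\,\|w_{xxx}\|$. Therefore, for some $\Lambda>0$,
\[
\|r\|\le6\sqrt L\,\rho^2\|w_{xxx}\|_{L^\infty}\le\tfrac14\|w\|_4+\sqrt\Lambda\,\|w\|_2 .
\]
The second step uses $\|w_{xxx}\|_{L^\infty}\le\delta\|w\|_4+C_\delta\|w\|_2$, valid for every $\delta>0$ because $H^4$ embeds compactly in $C^3[0,L]$. Consequently
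\[
(N(w),Aw)\ge\tfrac12\|w\|_4^2-\Lambda\|w\|_2^2,\qquad\text{while}\qquad
(N(w),w)=\|w\|_2^2+2\|w_xw_{xx}\|^2 .
\]
So the multiplier $\phi=Aw+\Lambda w\in S_n$ satisfies $(N(w),\phi)\ge\frac12\|w\|_4^2$. Put
\[
G=\|w\|_4^2+\Lambda\|w\|_2^2\simeq\|w\|_4^2 .
\]
The two terms of \eqref{eq} containing $D$ add up to $D(N(w),\phi)$. Thus, by \eqref{B} and \eqref{Fsize},
\[
\tfrac k2G'+\tfrac D2\|w\|_4^2\le(p-w_{tt},\phi)-\iota\big(u_{tt},B(w,\phi)\big)\le C\big(\|p\|+F^{1/2}\big)\|w\|_4 ,
\]
and Young's inequality gives
\begin{equation}\label{G}
kG'+cG\le C\big(F+\|p\|^2\big).
\end{equation}
Finally, the choice $\phi=Aw_t\in S_n$ in \eqref{eq}, with \eqref{B} and \eqref{Fsize}, gives
\begin{equation}\label{wt4}
k\|w_t\|_4\le\|p\|+C(F+G)^{1/2}.
\end{equation}

\step{Step 5 - Uniform Bounds} Constants may now depend on $R$, $T$ and $\|p\|_{H^1(0,T;H)}$, which also bounds $\sup_t\|p\|$.

If $k>0$, divide \eqref{G} by $k$ and add it to \eqref{F}:
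\[
(F+G)'+k\|w_{tt}\|_2^2\le C\big(1+\|w_t\|_2\big)(F+G)+C\big(\|p\|^2+\|p_t\|^2\big).
\]
The integral of $\|w_t\|_2$ over $[0,T]$ is bounded by \eqref{rho}. Gr\"onwall's lemma therefore bounds $F+G$ on $[0,T]$, and then $\int_0^T\|w_{tt}\|_2^2\,dt$. We set $T^*=\infty$.

If $k=0$, then \eqref{G} gives $G\le C(1+F)$, and \eqref{F} gives $F'\le C(1+\|p_t\|)(1+F)^{3/2}$. Hence
\[
(1+F(t))^{-1/2}\ge(1+F(0))^{-1/2}-C\sqrt t,\qquad 0\le t\le1 .
\]
This bounds $F$ and $G$ on an interval $[0,T^*]$, where $T^*\in(0,1]$ depends only on $R$ and $\|p\|_{H^1(0,1;H)}$. From now on $T<T^*$.

In both cases, \eqref{Fsize} and \eqref{wt4} show that the approximants satisfy \eqref{bound}.

\step{Step 6 - Limit Passage} By \eqref{bound} and the Arzel\`a-Ascoli theorem, along a subsequence
\[
(w^n,w^n_t)\to(w,w_t)\quad\text{in }C([0,T];\sH).
\]
The uniform bounds then give $(w^n(t),w_t^n(t))\rightharpoonup(w(t),w_t(t))$ in $\sH_s$ for every $t$, and weak convergence of $w^n_{tt}+DAw^n+kAw^n_t$ in $L^2(0,T;H)$. The limit $w$ takes the initial data and inherits \eqref{bound}, so it has the regularity required in Definition \ref{strong}.

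By \eqref{B}, $u^n\to u$ in $C([0,T];V)$. Hence $\mu^n=\iota u^n_{tt}+D\partial_x^4u^n$ converges to $\mu$ in distributions. It is bounded in $L^2(0,T;H)$ by \eqref{Fsize}, so it converges weakly there. On the other hand, $B(w^n,s_j)\to B(w,s_j)$ strongly in $C([0,T];H)$. We may thus pass to the limit in \eqref{eq}, with $\phi=s_j$, after integrating against a test function of $t$. By density, \eqref{eq} holds for a.e.\ $t$ and all $\phi\in V$, and $w$ is a strong solution.

\subsubsection{Uniqueness and Continuous Dependence}
Let $w^1,w^2$ be any two strong solutions on $[0,T]$ with the same load, and let $u^i,\mu^i$ be the associated functions. Put
\[
z=w^1-w^2,\qquad m=\tfrac12(w^1+w^2),\qquad \nu=\tfrac12(\mu^1+\mu^2).
\]
By bilinearity and symmetry, $u^1-u^2=B(m,z)=y$, so $\mu^1-\mu^2=\iota y_{tt}+DAy$. Moreover
\[
\big(\mu^1,B(w^1,\phi)\big)-\big(\mu^2,B(w^2,\phi)\big)=\big(\mu^1-\mu^2,B(m,\phi)\big)+\big(\nu,B(z,\phi)\big).
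\]
The difference of the two equations \eqref{eq} is therefore \eqref{lin} with $f=0$. Let $\widetilde F$ be the corresponding functional of Lemma \ref{linear}. Since $\|z\|_2\le C\widetilde F^{1/2}$, the lemma gives
\[
\widetilde F'\le C\big(\|m_t\|_2+\|m_{tt}\|+\|\nu\|\big)\widetilde F .
\]
The coefficient is integrable, because $w^i,u^i\in\cX_T$. By Gr\"onwall's lemma and \eqref{equiv}, equal data imply $z=0$. For data of norm at most $R$, both the coefficient and $\|m\|_2$ are bounded by $C(R,T,p)$, in view of \eqref{bound} and \eqref{ubound}. The same argument then gives (iii). \qed

\section{Exponential Decay for Data of Any Size}\label{decay}

\subsection{Statement of the Theorem}

\begin{theorem}\label{exp}
Let $\iota\in\{0,1\}$, $k>0$ and $p=0$. For every $R>0$ there are $M,\omega>0$ such that each strong solution with $\|(w_0,w_1)\|_{\sH_s}\le R$ satisfies
\[
\|w(t)\|_4^2+\|w_t(t)\|_4^2\le Me^{-\omega t}\qquad\text{for all }t\ge0 .
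\]
\end{theorem}

\subsection{Proof Outline}
No further multiplier is needed. A linear combination of \eqref{E}, \eqref{F} and \eqref{G} gives decay of the approximants, and the bound passes to the limit.

\subsection{Proof of Theorem \ref{exp}}
Since $p=0$, the number $\rho$ in \eqref{rho} depends only on $R$. Steps 3 and 4 therefore hold on $[0,\infty)$, with constants depending only on $R$. Add \eqref{E} to \eqref{F}, and use $F\le C(\|w_t\|_2^2+\|w_{tt}\|_2^2)$:
\[
(E+F)'+cF\le C\|w_t\|_2(F+G).
\]
Now add $\delta$ times \eqref{G}, with $\delta>0$ so small that its right side is at most $\frac c2F$. By \eqref{B} and \eqref{rho}, $E\le C(F+G)$, so
\[
X=E+F+\delta kG\simeq F+G .
\]
For some $\omega>0$ we obtain
\[
X'+2\omega X\le C\|w_t\|_2X\le\omega X+C'\|w_t\|_2^2X .
\]
Gr\"onwall's lemma and \eqref{rho} give $X(t)\le X(0)\,e^{C'\rho^2/k}\,e^{-\omega t}$, and $X(0)\le C(R)$ by Step 3. Together with \eqref{wt4}, this proves the estimate for the approximants. It holds for $w$ at every time by the weak convergence in Step 6 and uniqueness. \qed

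\subsection{The Norm in the Decay Estimate}
The next result is not used above. It shows that the bound in $\cD(A^2)\times\cD(A^2)\subset H^8\times H^8$, stated in \cite[Theorem 6.1]{DW}, fails for arbitrarily small data in that space. The obstruction is a nonlinear compatibility condition at the clamped end.

\begin{proposition}\label{counter}
Let $\iota=1$, $k>0$, $p=0$ and $(w_0,w_1)=(\varepsilon s_1,0)$. If $\varepsilon>0$ is small enough, then $w_t\notin L^\infty(0,T;H^5(0,L))$ for every $T>0$.
\end{proposition}

\begin{proof}
Suppose $w_t\in L^\infty(0,T;H^5)$. Since $w_t\in C([0,T];H)$ and $H^5$ embeds compactly in $C^4[0,L]$, both $w_t$ and $w$ belong to $C([0,T];C^4[0,L])$. With the bounded operator $K=B(w,\cdot)$ on $H$, equation \eqref{eq} reads
\begin{equation}\label{mass}
(I+K^*K)w_{tt}=-DN(w)-kAw_t-K^*B(w_t,w_t).
\end{equation}
Hence $w_{tt}$ and $u_{tt}$ belong to $C([0,T];H)$. For a.e.\ $t$ we have $w_{tt}(t)\in V$, and evaluating the PDE in \eqref{pde} at $x=0$ gives
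\[
D\partial_x^4w+k\partial_x^4w_t+w_{xx}\Big(Dw_{xx}^2+\int_0^Lu_{tt}\,d\xi\Big)=0\qquad\text{at }x=0 .
\]
By continuity this also holds at $t=0$. There the first two terms vanish, because $\partial_x^4s_1(0)=\lambda_1s_1(0)=0$ and $w_1=0$. By \eqref{mass} and \eqref{u}, at $t=0$ we have, in $H$,
\[
w_{tt}=-\varepsilon D\lambda_1s_1+O(\varepsilon^3),\qquad
u_{tt}=\varepsilon^2D\lambda_1\int_0^x(s_1')^2\,d\xi+O(\varepsilon^4).
\]
The expression in parentheses is thus positive for small $\varepsilon$, which forces $s_1''(0)=0$. Then $s_1$ is a nonzero multiple of $\sinh\kappa x-\sin\kappa x$, where $\kappa=\lambda_1^{1/4}$. This contradicts $s_1''(L)=0$, since $\sinh\kappa L+\sin\kappa L>0$.
\end{proof}

\section{Comments and Open Problems}\label{open}
\begin{itemize}
\item {\bf Global solutions without damping.} When $k=0$, the inequalities \eqref{F} and \eqref{G} control the approximants as long as $\int_0^t\|w_{xxt}\|\,d\tau$ stays bounded. We do not know whether this integral can become infinite in finite time for a strong solution.
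\item {\bf Finite energy data.} The Lipschitz constant in Theorem \ref{main} depends on the $\sH_s$ norm of the data. The argument therefore does not construct solutions for data that lie only in $\sH$, a problem raised in \cite{DW}.
\end{itemize}

\end{document}
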